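\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Emb}{\operatorname{Emb}}
\title{A short proof of the compactness of abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $r$-uniform hypergraph with at least one edge and no isolated vertices. A family of hypergraphs is $F$-abundant if, for some $c,C>0$, every large hypergraph that is $\eps$-far from being $F$-free contains some member of the family with density at least $c\eps^C$. Sun, Wang, Yang and Zeng proved that such a family has a member which is $F$-abundant by itself, and that the same holds for $F$-coloured families. We give a short direct proof of both statements at once, based on a single extremal choice. The proof also lowers their bound on the number of non-isolated vertices of this member from $\lfloor 2r(C+1)\rfloor$ to $rC$, which is best possible for every positive integer $C$.
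\end{abstract}

\section{Introduction}\label{secintro}

Let $r\ge2$, and let $F$ be an $r$-graph, that is, a finite simple $r$-uniform hypergraph. We call an $r$-graph on $n$ vertices \emph{$\eps$-far} if no set of fewer than $\eps n^r$ of its edges meets all its copies of $F$. By the removal lemma, a large $\eps$-far $r$-graph has at least $\delta n^{v(F)}$ copies of $F$, where $\delta=\delta(F,\eps)>0$. This was proved for triangles by Ruzsa and Szemer\'edi \cite{RS78}, and later for all graphs \cite{EFR86} and hypergraphs \cite{Gowers07,RodlEtAl05}. One can take $\delta$ polynomial in $\eps$ only when $F$ is $r$-partite, as shown by Alon \cite{Alon02} for $r=2$ and by Gishboliner and Shapira \cite{GS} in general. Polynomial bounds may reappear when a different graph is counted. For instance, Gishboliner, Shapira and Wigderson \cite{GSW} proved one for the number of $5$-cycles when $F$ is a triangle. They called this phenomenon abundance.

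Our definitions are those of \cite{SWYZ}. A \emph{homomorphism} of $r$-graphs is a map of vertex sets that sends edges to edges, and an \emph{embedding} is a homomorphism that is injective. The number of embeddings of $H$ in $G$ is $\Emb(H,G)$. A \emph{packing} in $G$ is a set of embeddings of $F$ in $G$ whose images are pairwise edge-disjoint. A finite or infinite family $\cH$ of $r$-graphs is \emph{$F$-abundant with constants $c,C>0$} if for each $0<\eps\le1$ there is $n_0(\eps)$ with the following property. Whenever $G$ is $\eps$-far and has $n\ge n_0(\eps)$ vertices,
\begin{equation}\label{eqabundant}
\Emb(H,G)\ge c\eps^Cn^{v(H)}\qquad\text{for some }H\in\cH.
\end{equation}
Here $H$ may depend on $G$ and $\eps$. A single $r$-graph $H$ is \emph{$F$-abundant} if $\{H\}$ is $F$-abundant with some constants.

There is also a coloured version. An \emph{$F$-coloured} $r$-graph is an $r$-graph together with a homomorphism to $F$, whose value at a vertex is the \emph{colour} of that vertex. We colour $F$ by the identity, and we require homomorphisms and embeddings of $F$-coloured $r$-graphs, including the members of a packing, to preserve colours. An $F$-coloured $r$-graph on $n$ vertices is \emph{uniformly $\eps$-far} if it has a packing with at least $\eps n^{r-1}$ members through every vertex. Abundance of $F$-coloured $r$-graphs and of families of them is defined by \eqref{eqabundant}, with $G$ now ranging over the uniformly $\eps$-far $F$-coloured $r$-graphs.

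Gir\~ao, Hurley, Illingworth and Michel \cite[Question~5.2]{GHIM} asked whether a triangle-abundant family of graphs, coloured or not, must have a triangle-abundant member. Sun, Wang, Yang and Zeng answered this by the following theorem. They also deduced from it that every $F$-abundant graph has an $F$-abundant colouring, as predicted in \cite[Conjecture~5.1]{GHIM}.

\begin{theorem}[Sun, Wang, Yang and Zeng {\cite[Theorem~1.3]{SWYZ}}]\label{thmcompact}
Suppose that $r\ge2$ and that the $r$-graph $F$ has at least one edge and no isolated vertices. Let $\cH$ be any family of $r$-graphs, or any family of $F$-coloured $r$-graphs. Then $\cH$ is $F$-abundant if and only if some $H\in\cH$ is $F$-abundant.
\end{theorem}

The purpose of this paper is to give a simpler, self-contained proof of Theorem~\ref{thmcompact}. The same proof yields a quantitative form. Write $H^\circ$ for the \emph{core} of $H$, by which we mean what remains of $H$, with its colours if it has any, once the isolated vertices are removed.

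\begin{theorem}\label{thmcore}
Let $r$, $F$ and $\cH$ be as in Theorem~\ref{thmcompact}. If $\cH$ is $F$-abundant with constants $c,C>0$, then some $F$-abundant $H\in\cH$ has $v(H^\circ)\le rC$.
\end{theorem}

The earlier bound was $\lfloor2r(C+1)\rfloor$ \cite[Theorem~1.5]{SWYZ}. Remark~\ref{remsharp} shows that $rC$ is attained for every positive integer $C$.

The only previous proof of Theorem~\ref{thmcompact} known to us is that of \cite{SWYZ}, which proceeds by contraposition. It extracts a sequence of counterexamples for each small non-abundant core, multiplies powers of all these counterexamples with exponents balanced to a common scale, and takes a suitable number of disjoint copies of the product. The uncoloured case needs a second run of this argument, together with a random partition and a cleaning procedure that relate it to the coloured case. Our proof uses no counterexamples, no balancing of several factors, and no passage between the two cases.

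We keep the basic constructions of \cite[Lemmas~2.6 and~2.7]{SWYZ}, namely products, disjoint copies and a packing defined by polynomials. The lower bound on colour classes in Lemma~\ref{lemcounts} is from \cite[Lemma~2.4]{GHIM} and \cite[Lemma~2.1]{SWYZ}. We prove below everything that we need about them. The multiplicativity of homomorphism densities is classical \cite{Lovasz12}. It underlies both the tensor power trick and the tropical approach to density inequalities \cite{BRST}. Our contribution is the extremal argument in Section~\ref{secproof}.

\paragraph{Proof sketch.} Call the core of a member of $\cH$ frequent in an $\eps$-far $r$-graph if its density there is at least $c\eps^C$. In a disjoint union of many copies of $F$, only cores with at most $rC$ vertices are frequent. Among all $r$-graphs with this property, fix one, $Q$, with the fewest frequent cores. Given an $\eps$-far $G$, consider $G\times Q^k$ with $k$ of order $\log(1/\eps)$. A core that is not frequent in $Q$ is not frequent in this product. By minimality, every core that is frequent in $Q$ must therefore remain frequent in the product, and so it has density polynomial in $\eps$ in $G$.

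\medskip
Section~\ref{secprelim} sets up a common language for the two cases and proves three elementary lemmas. Section~\ref{secproof} contains the proof of Theorems~\ref{thmcompact} and~\ref{thmcore}.

\section{Preliminaries}\label{secprelim}

From now on $r$ and $F$ are as in Theorem~\ref{thmcompact}, and $f=v(F)$. Every statement below applies to both cases. In the \emph{coloured case} all $r$-graphs are $F$-coloured. In the \emph{uncoloured case} we regard all vertices of all $r$-graphs as having the same colour, so that every map preserves colours.

For $0<\eps\le1$, an \emph{$\eps$-host} is an $r$-graph on $n\ge1$ vertices that has a packing with
\begin{itemize}
\item at least $\eps n^r$ members, in the uncoloured case;
\item at least $\eps n^{r-1}$ members through every vertex, in the coloured case.
\end{itemize}
In the coloured case this is just uniform $\eps$-farness. In the uncoloured case every $\eps$-host is $\eps$-far. Conversely, every nonempty $\eps$-far $r$-graph is an $(\eps/e(F))$-host, because the edges of a maximal packing meet every copy of $F$. So in both cases an $F$-abundant family satisfies \eqref{eqabundant} in all large $\eps$-hosts, and to prove abundance it suffices to consider hosts.

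A host $G$ contains a copy of $F$, so it has a vertex of every colour. Let $t(H,G)$ be the probability that a uniformly random colour-preserving map $V(H)\to V(G)$ is a homomorphism. Isolated vertices play no role in this event, so $t(H,G)=t(H^\circ,G)$. The first lemma compares this density with the number of embeddings.

\begin{lemma}\label{lemcounts}
If $G$ is an $\eps$-host on $n$ vertices and $h=v(H)$, then
\[
\eps^h\,t(H,G)-\frac{h^2}{n}\le\frac{\Emb(H,G)}{n^h}\le t(H,G).
\]
\end{lemma}

\begin{proof}
We claim that every colour class of $G$ has at least $\eps n$ vertices. This is trivial in the uncoloured case. In the coloured case, let $V_a$ be the class of colour $a$. Since $a$ is not isolated in $F$, we can take an edge $e$ of $F$ containing $a$ and a vertex $x$ of $G$ with colour in $e\setminus\{a\}$. The members of the packing through $x$ send $e$ to distinct edges, each containing $x$ and a vertex of $V_a$. Hence $\eps n^{r-1}\le|V_a|n^{r-2}$, as claimed.

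The number of colour-preserving maps $V(H)\to V(G)$ thus lies between $(\eps n)^h$ and $n^h$. At most $h^2n^{h-1}$ of them fail to be injective, and both inequalities follow.
\end{proof}

The vertices of the \emph{product} $G\times Q$ are the pairs $(x,y)\in V(G)\times V(Q)$ in which $x$ and $y$ have the same colour, and $(x,y)$ inherits that colour. A set of $r$ pairs is an edge if its two projections are edges of $G$ and $Q$. We write $G\times Q^k$ for the result of multiplying $G$ by $Q$ a total of $k$ times. The next lemma says that both the parameter of a host and the densities multiply.

\begin{lemma}\label{lemproduct}
If $G$ is an $\eps$-host and $Q$ is an $\eta$-host, then $G\times Q$ is an $\eps\eta$-host with at least $v(G)$ vertices, and $t(H,G\times Q)=t(H,G)\,t(H,Q)$ for every $H$.
\end{lemma}

\begin{proof}
Since $Q$ has a vertex of every colour, $v(G)\le v(G\times Q)\le v(G)v(Q)$. For each $\phi$ in the packing of $G$ and each $\psi$ in the packing of $Q$, the map $a\mapsto(\phi(a),\psi(a))$ embeds $F$ in $G\times Q$. If two of these embeddings share an edge, then projecting that edge shows that they have the same $\phi$ and the same $\psi$. They therefore form a packing. In the uncoloured case it has at least $\eps\eta(v(G)v(Q))^r$ members. In the coloured case it has at least $\eps\eta(v(G)v(Q))^{r-1}$ members through each vertex $(x,y)$, one for each $\phi$ through $x$ and each $\psi$ through $y$. Thus $G\times Q$ is an $\eps\eta$-host.

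A uniformly random colour-preserving map to $G\times Q$ is a pair of independent such maps to $G$ and to $Q$. It is a homomorphism exactly when both of them are.
\end{proof}

Finally, we need two examples of hosts. Let $mF$ denote the disjoint union of $m\ge1$ copies of $F$.

\begin{lemma}\label{lemexamples}
The following statements hold.
\begin{enumerate}
\item[(i)] The $r$-graph $mF$ is an $f^{-r}m^{1-r}$-host, and $t(H,mF)\le m^{(1-r)v(H^\circ)/r}$ for every $H$.
\item[(ii)] There are $f^{-r}$-hosts with arbitrarily many vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $m$ copies form a packing that covers all $fm$ vertices, which gives the first assertion. A random colour-preserving map sends the vertices of $H$ to independent, uniformly chosen copies of $F$. To be a homomorphism, it must send each connected component of $H^\circ$ into a single copy. A component has some number $j\ge r$ of vertices, so this happens with probability $m^{1-j}\le m^{(1-r)j/r}$. Now multiply over the components.

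(ii) Take any prime $p\ge f$ and identify $V(F)$ with a subset of $\mathbb F_p$. We use the vertex set $V(F)\times\mathbb F_p$, where $(a,x)$ has the colour of $a$. For each polynomial $g$ over $\mathbb F_p$ of degree less than $r$, add the copy of $F$ given by $a\mapsto(a,g(a))$. Two distinct such polynomials agree at fewer than $r$ points, so these copies form a packing. It has $p^r$ members, and $p^{r-1}$ of them pass through each of the $fp$ vertices.
\end{proof}

\section{Proof of compactness}\label{secproof}

A family with an $F$-abundant member is clearly $F$-abundant. Theorem~\ref{thmcompact} therefore follows from Theorem~\ref{thmcore}, which we now prove.

\begin{proof}[Proof of Theorem~\ref{thmcore}]
Decreasing $c$ if necessary, we assume that $c\le1/2$. For an $\eps$-host $G$, let
\[
\cS(G,\eps)=\{H^\circ\mid H\in\cH,\ t(H^\circ,G)\ge c\eps^C\},
\]
where cores are taken up to colour-preserving isomorphism.

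We first choose a host $Q$. Put $\gamma=(\lfloor rC\rfloor+1)/r$. Since $\gamma>C$, there is $m$ with $m^{(1-r)\gamma}<c(f^{-r}m^{1-r})^C$. By Lemma~\ref{lemexamples}(i), every core in $\cS_0=\cS(mF,f^{-r}m^{1-r})$ then has at most $rC$ vertices. In particular, $\cS_0$ is finite. Among all pairs $(Q,\eta)$ such that $Q$ is an $\eta$-host and $\cS(Q,\eta)\subseteq\cS_0$, fix one for which $\cS=\cS(Q,\eta)$ has the fewest elements.

Let $G$ be any $\eps$-host, and put $k=1+\lceil C\log_2(1/\eps)\rceil$, so that $c^k\le c\eps^C$. By Lemma~\ref{lemproduct}, $G\times Q^k$ is an $\eps\eta^k$-host, and every $H\in\cH$ with $H^\circ\notin\cS$ satisfies
\[
t(H,G\times Q^k)\le t(H,Q)^k<c^k\eta^{kC}\le c(\eps\eta^k)^C.
\]
Hence $\cS(G\times Q^k,\eps\eta^k)\subseteq\cS$, and the minimality of $\cS$ forces
\begin{equation}\label{eqstable}
\cS(G\times Q^k,\eps\eta^k)=\cS.
\end{equation}

We use \eqref{eqstable} twice. First take $\eps=f^{-r}$, which determines $k$. By Lemma~\ref{lemexamples}(ii), we can choose $G$ so that $G$, and hence $G\times Q^k$, has at least $n_0(\eps\eta^k)$ vertices. The abundance of $\cH$ and the upper bound in Lemma~\ref{lemcounts} show that the left side of \eqref{eqstable} is nonempty. So we can fix $H\in\cH$ with $H^\circ\in\cS$. Since $\cS\subseteq\cS_0$, we have $v(H^\circ)\le rC$.

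Now let $\eps$ and the $\eps$-host $G$ be arbitrary again. Our choice of $k$ gives $\eta^k\ge\eta^2\eps^{C\log_2(1/\eta)}$. By Lemma~\ref{lemproduct} and \eqref{eqstable},
\[
t(H,G)\ge t(H,G\times Q^k)\ge c(\eps\eta^k)^C\ge c'\eps^{C'},
\]
where $c'=c\eta^{2C}$ and $C'=C+C^2\log_2(1/\eta)$ depend on neither $G$ nor $\eps$. The lower bound in Lemma~\ref{lemcounts} now gives $\Emb(H,G)\ge\frac12c'\eps^{C'+v(H)}v(G)^{v(H)}$ whenever $v(G)$ is large enough in terms of $\eps$. Thus $H$ is $F$-abundant.
\end{proof}

\begin{remark}\label{remsharp}
The bound in Theorem~\ref{thmcore} is attained in both cases, for every $F$ and every positive integer $C$. Fix an edge $e$ of $F$, and let $M$ consist of $C$ vertex-disjoint copies of $e$, coloured as in $F$. The packing of an $\eps$-host on $n$ vertices has at least $\eps n^r/f$ members, and their restrictions to $e$ are distinct. So there are at least $(\eps/f)^Cn^{rC}$ homomorphisms from $M$ to the host, and all but $O(n^{rC-1})$ of them are embeddings. Hence $\{M\}$ is $F$-abundant with constants $c$ and $C$ for some $c>0$, while $v(M^\circ)=rC$.
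\end{remark}

\end{document}
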